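\documentclass[12pt,a4paper]{amsart}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=25truemm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbf{U}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\Rc}{\check{R}}
\newcommand{\hf}{\tfrac12}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\res}{\mathsf{res}}

\title[Gelfand--Tsetlin formulas for quantum groups]{Gelfand--Tsetlin formulas for orthogonal and symplectic quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

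\begin{document}
\begin{abstract}
We give explicit matrices for all finite-dimensional irreducible representations of type $1$ of the Drinfeld--Jimbo quantum groups of types $B$, $C$ and $D$, including the spin representations. The bases are indexed by Gelfand--Tsetlin patterns and come from a multiplicity-free chain in which quantum groups alternate with coideal subalgebras. In type $C$, the decomposition along this chain has no classical counterpart: the coideal subalgebra is an analogue of the nonreductive odd symplectic Lie algebra, yet we prove that it acts semisimply for generic $q$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Gelfand--Tsetlin formulas}
Gelfand and Tsetlin \cite{GeTs50a,GeTs50b} wrote down all finite-dimensional irreducible representations of $\mathfrak{gl}_N$ and $\so_N$ as explicit matrices. Their construction rests on a chain of subalgebras with multiplicity-free restrictions, which cuts each representation into lines.

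This method fails for $\spp_{2n}$. The restriction to $\spp_{2n-2}$ is counted by two rows of interlacing conditions \cite{Zhe62}, but the natural intermediate algebra $\spp_{2n-1}$ is not reductive. It yields only a filtration \cite{Sht86,Pro88}. Molev \cite{Mol99} obtained explicit matrices by another method, based on twisted Yangians; see \cite{Mol06} for a survey.

\subsection{Quantum groups}
Jimbo \cite{Jim86} deformed the Gelfand--Tsetlin formulas for $\mathfrak{gl}_N$. Gavrilik and Klimyk \cite{GaKl91} deformed those for $\so_N$, but their matrices represent a nonstandard algebra, not the Drinfeld--Jimbo quantum group. As far as we know, no such formulas have been available in arbitrary rank for the Drinfeld--Jimbo quantum groups of types $B$, $C$, $D$.

\subsection{Quantum symmetric pairs}
Kolb and Stephens \cite{KoSt25} proposed to place a coideal subalgebra of type $B\mathrm{II}$ or $D\mathrm{II}$ between $\U(\so_N)$ and $\U(\so_{N-2})$, and they determined its representation theory in type $D\mathrm{II}$. Watanabe \cite{Wat26} studied this chain at $q=\infty$. For integer highest weights he obtained a bijection from Kashiwara--Nakashima tableaux to Gelfand--Tsetlin patterns in type $D$, and conditionally in type $B$. Two questions remain. How does the quantum group act in the basis defined by the chain? And is there such a chain in type $C$?

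\subsection{Results}
We answer both questions. Let $\U$ be the quantum group of $\so_N$ or $\spp_N$. We define subalgebras
\[
 \U=\A_N\supset\A_{N-1}\supset\A_{N-2}\supset\cdots,
\]
where $\A_{N-2i}$ is the quantum group of $\so_{N-2i}$ or $\spp_{N-2i}$, and $\A_{N-2i-1}$ is a coideal subalgebra of it.

\begin{thm}[Multiplicity-free chains (Theorem \ref{thm_branch}, Corollary \ref{cor_simple})]
In each of the types $B$, $C$, $D$, the successive restrictions of a finite-dimensional simple $\U$-module along this chain are semisimple and multiplicity-free. They are governed by the interlacing conditions.
\end{thm}

\begin{thm}[Explicit matrices (Theorem \ref{thm_main}, Proposition \ref{prop_gen})]
There are explicit elements $J_m\in\A_{m+1}$ which, together with the inverses of those lying in the Cartan part, generate $\U$. Every simple module $V(\lambda)$ has a basis $\{\vv_\Lambda\}$, indexed by the Gelfand--Tsetlin patterns of shape $\lambda$, in which
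\[
 J_m\vv_\Lambda=\sum_iA^+_{m,i}\vv_{\Lambda+\epsilon_{m,i}}+\sum_iA^-_{m,i}\vv_{\Lambda-\epsilon_{m,i}}+D_m\vv_\Lambda.
\]
The $A^\pm_{m,i}$ are explicit products, and $D_m$ is a sum of at most two explicit products.
\end{thm}

For example, on the two-dimensional module of $\U(\spp_2)$, the Cartan generator $J_1=K_1^{-1}$ has the matrix
\[
 \begin{pmatrix}q+q^{-1}&1\\-1&0\end{pmatrix}.
\]
At $q=1$ this is a nontrivial unipotent matrix, whereas $K_1$ tends to $1$. So the symplectic basis degenerates in the classical limit.

Our bases are not weight bases. The theorem gives the matrices of $K_i^{-1}$, and $K_i$ is obtained by inversion. The remaining Chevalley generators are recovered by $q$-commutators; see \eqref{eq_chev}. We do not study the limit $q\to\infty$.

The coideal subalgebra is built from a solution of the reflection equation, as in \cite{NoSu95}. Our solution differs from the identity by a matrix of rank one, whose image is spanned by a vector $w$. In the orthogonal case, $w$ is the invariant vector used in \cite{Wat26}, up to conventions. In the symplectic case, the relevant datum is a generalized Satake diagram in the sense of Regelskis and Vlaar \cite{ReVl20}. Wenzl \cite{Wen} found a related semisimplicity phenomenon for odd symplectic subgroups of $SL_N$.

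The rank-one property gives two operators on each multiplicity space whose spectra determine the matrix elements. This is in the spirit of the method of characteristic identities \cite{GLB92} and of seminormal forms \cite{LeRa97}. We use no results on representations of coideal subalgebras.

\subsection{Organization}
\S\ref{sect_prelim} fixes notation. In \S\ref{sect_chain}, we construct the chain and state the formulas. The branching rules are proved in \S\ref{sect_branch}, and the formulas in \S\ref{sect_matrix}.

\section{Preliminaries}\label{sect_prelim}
Let $\mathfrak g$ be $\so_N$ with $N\ge3$, or $\spp_N$ with $N\ge2$ even. Put $\theta=1$ in the first case and $\theta=-1$ in the second, and put $n=\lfloor N/2\rfloor$. We work over $\Bbbk=\mathbb C(\!(h)\!)$, with
\[
 q^t=e^{th},\qquad \{t\}=q^t-q^{-t},\qquad \la t\ra=q^t+q^{-t},\qquad z=\{1\}.
\]

\subsection{Gelfand--Tsetlin patterns}
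Let $0\le m\le N$. In the orthogonal case, a \emph{row of level $m$} is a dominant weight of $\so_m$. It has $\lfloor m/2\rfloor$ entries, all in $\mathbb Z$ or all in $\hf+\mathbb Z$, and its last entry may be negative if $m$ is even. In the symplectic case, a row of level $m$ is a weakly decreasing sequence of $\lceil m/2\rceil$ nonnegative integers.

Let $\lambda,\nu$ be rows of levels $m,m-1$. We write $\nu\prec\lambda$ if their entries are congruent modulo $\mathbb Z$ and
\[
 \lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\cdots.
\]
Here the last entry of an orthogonal row of even level is replaced by its absolute value. A \emph{pattern of shape $\lambda$} is a chain $\Lambda=(\lambda=\Lambda_N\succ\Lambda_{N-1}\succ\dots\succ\Lambda_0)$. We write $\Lambda\pm\epsilon_{m,i}$ for the array obtained by adding $\pm1$ to the $i$-th entry of $\Lambda_m$.

For a row $\nu$ of level $m$, set
\[
 l_i(\nu)=\nu_i+\frac{m+1-\theta}2-i,\qquad p_\nu(t)=\prod_j\{t-l_j(\nu)\}\{t+l_j(\nu)\}.
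\]
Let $p_{\nu,i}(t)$ be the same product over $j\ne i$. For a pattern we abbreviate $l_{m,i}=l_i(\Lambda_m)$. Define $e_m(t)$ and $f_m(t)=\{2t\}/e_{m+1}(t)$ by the following table:
\[
\begin{array}{c|cc|c|cc}
 &B,\ m\text{ odd}&B,\ m\text{ even}&C&D,\ m\text{ odd}&D,\ m\text{ even}\\\hline
 e_m(t)&\{t\}&\la t\ra&1&\{2t\}&1\\
 f_m(t)&\{t\}&\la t\ra&\{2t\}&\{2t\}&1
\end{array}
\]
The letters $B,C,D$ always refer to the type of $\mathfrak g$.

\subsection{Steps}
\begin{defi}[Steps]
The \emph{formal steps} $s$ at a row $\nu$ of level $m$, and their \emph{values} $x_s$, are:
\begin{itemize}
\item the \emph{moves} $\nu\to\nu\pm\epsilon_i$, of value $q^{1\pm2l_i(\nu)}$;
\item if $\theta=1$ and $m$ is odd, a \emph{loop} $\nu\to\nu$ of value $1$;
\item if $\theta=1$ and $N-m$ is odd, a loop of value $-1$.
\end{itemize}
If $\theta=-1$, $m$ is odd and the last entry of $\nu$ is $0$, then the move lowering this entry is replaced by a loop of the same value $1$.

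A formal step is a \emph{step}, unless it is a move whose target is not a row, or an orthogonal loop of value $1$ at a row with last entry $0$.
\end{defi}

Each step $s$ has a reverse step $\bar s$, of value $x_s^{-1}$. The value of a step differs from those of all other formal steps at the same row, with one exception. If an orthogonal row of even level ends in $0$, the two moves of this entry both have value $q$.

\begin{lem}[Cancellation]\label{lem_cancel}
Let $\nu\prec\lambda$. Call a formal step at $\lambda$ or $\nu$ \emph{good} if it is a step that preserves interlacing, and \emph{bad} otherwise. There is a bijection $s\mapsto s'$ from the bad formal steps at $\lambda$ to those at $\nu$ such that $x_sx_{s'}=q$.
\end{lem}
\begin{proof}
Bad formal steps come from equalities in the interlacing condition. If $\lambda_i=\nu_i$, pair the lowering of $\lambda_i$ with the raising of $\nu_i$; here $l_i(\lambda)=l_i(\nu)+\hf$. If $\nu_i=\lambda_{i+1}$, pair the raising of $\lambda_{i+1}$ with the lowering of $\nu_i$; here $l_i(\nu)=l_{i+1}(\lambda)+\hf$. For a signed entry, apply this to its absolute value.

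This must be modified only when an orthogonal row of odd level ends in $0$. The other row then also ends in $0$. The last equality gives two bad formal steps of value $1$ at the former row, and two of value $q$ at the latter.
\end{proof}

\subsection{Quantum groups}
Our references are \cite[Chapters 6--8]{KlSc97} and \cite{LeRa97}. Let $(\epsilon_i,\epsilon_j)=\delta_{ij}$. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$, and $\alpha_n=\epsilon_n$, $2\epsilon_n$, $\epsilon_{n-1}+\epsilon_n$ in types $B$, $C$, $D$. The quantum group $\U$ has generators $E_i,F_i,K_i^{\pm1}$, where $K_i=K_{\epsilon_i}$ acts on the weight $\mu$ by $q^{\mu_i}$. The comultiplication is given by
\[
 \Delta(E_i)=E_i\otimes K_{\alpha_i}+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes1+K_{\alpha_i}^{-1}\otimes F_i.
\]
All $\U$-modules are finite direct sums of the simple modules $V(\lambda)$, where $\lambda$ is a row of level $N$. The braiding $\Rc_{M,M'}$ is the flip composed with
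\[
 R=q^{(\mathsf{wt},\mathsf{wt})}\Bigl(1+\sum_i\{\hf(\alpha_i,\alpha_i)\}E_i\otimes F_i+\cdots\Bigr).
\]

Let $V$ be the vector representation and $(\ ,\ )$ its invariant pairing. Choose weight vectors $v_i,v_{\bar i}$ of weights $\pm\epsilon_i$ with
\[
 v_{i+1}=F_iv_i\quad(i<n),\qquad (v_{\bar i},v_i)=1.
\]
We fix the remaining scalar by $v_{\bar n}=F_nv_n$ in type $C$, and by $v_{\bar n}=F_nv_{n-1}$ in type $D$. In type $B$ we put $v_0=F_nv_n$ and require $E_nv_{\bar n}=-q^{1/2}v_0$. Invariance of the pairing gives $E_iv_{\bar i}=-qv_{\overline{i+1}}$ for $i<n$, and $(v_0,v_0)=1+q^{-1}$. Dual basis vectors are marked by $*$. Put
\[
 \rho_i=\frac{N+1-\theta}2-i,\quad \sigma_i=\theta q^{-2\rho_i},\quad \rho=\rho_1,\quad\sigma=\sigma_1,\quad\kappa=q^{2\rho+1}.
\]
Note that $\sigma\kappa=\theta q$.

Let $\Omega\in V\otimes V$ be the tensor inverse to the pairing, and write $\Rc=\Rc_{V,V}$. Then
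\begin{equation}\label{eq_bmw}
 \Rc-\Rc^{-1}=z\bigl(1-\Omega\,(\ ,\ )\bigr),\qquad \Rc\Omega=q^{-1}\sigma\Omega,\qquad(\ ,\ )\Rc=q^{-1}\sigma(\ ,\ ).
\end{equation}
For an operator $T$ on $M\otimes V$, put $T[f,v]=(1\otimes f)T(\cdot\otimes v)$, where $f\in V^*$ and $v\in V$. For $T=R^{\pm1},R_{21}^{\pm1}$, these \emph{entries} are given by elements of $\U$. Naturality of the braiding with respect to the pairing gives
\begin{equation}\label{eq_cross}
 T[(v',\cdot),v]=T^{-1}[(\cdot,v),v']\qquad(T=R\text{ or }R_{21}^{-1}).
\end{equation}

Let $X=\kappa R_{21}R$. The summands of $V(\lambda)\otimes V$ are indexed by the steps $s$ at $\lambda$. By the usual Casimir formula, $X$ acts on the summand indexed by $s$ as $x_s$.

Write $a=v_1$, $b=v_{\bar1}$ and $V=\Bbbk a\oplus V'\oplus\Bbbk b$, where $V'$ is spanned by the other basis vectors. Let $\U'\subset\U$ be the standard copy of the quantum group of $\so_{N-2}$ or $\spp_{N-2}$. It is $\Bbbk[K_n^{\pm1}]$ for $\so_2$, and $\Bbbk$ for $\so_1$ and $\spp_0$. Objects attached to $\U'$ and $V'$ carry a prime.

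The operator $R$ preserves the flag $M\otimes b\subset M\otimes(\Bbbk b\oplus V')$, and $R_{21}$ preserves the opposite flag. Their diagonal blocks at $a,V',b$ are $K_1,R',K_1^{-1}$ and $K_1,R'_{21},K_1^{-1}$. If $K_1v=q^dv$, then triangularity and \eqref{eq_bmw} give
\begin{equation}\label{eq_R}
\begin{aligned}
 \Rc(a\otimes v)&=q^dv\otimes a,& \Rc(v\otimes a)&=q^{-d}a\otimes v+zv\otimes a-z(v,a)\Omega,\\
 \Rc(v\otimes b)&=q^{-d}b\otimes v,& \Rc(b\otimes v)&=q^dv\otimes b+zb\otimes v-z(b,v)\Omega.
\end{aligned}
\end{equation}
They also give $(a,b)=\sigma^{-1}$ and $\Omega=a\otimes b+\sigma b\otimes a+\Omega'$.

\section{Chains of subalgebras}\label{sect_chain}
\subsection{Coideal subalgebras}
Set
\[
 w=a+b,\qquad \varphi=\sigma(w,\cdot)=\sigma a^*+b^*,\qquad Sv=v-\varphi(v)w,\qquad Y=\kappa R_{21}(1\otimes S)R.
\]

\begin{defi}[The chain]
Let $\B\subset\U$ be generated by $\U'$ and the entries of $Y$. Put $\A_N=\U$, $\A_{N-1}=\B$, $\A_{N-2}=\U'$, and repeat the construction inside $\U'$ until $\Bbbk$ is reached. The remaining $\A_m$ are $\Bbbk$.
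\end{defi}

The construction also applies to $\so_2$. There $Y=q(1\otimes S)$ has eigenvalues $\pm q$, and $\B=\Bbbk$.

For a $\U$-module $M$, define maps $\xi,\xi_-\colon M\to M\otimes V$ and $\pi,\pi_-\colon M\otimes V\to M$ by
\[
 \xi=R_{21}(\cdot\otimes w),\quad \xi_-=R^{-1}(\cdot\otimes w),\quad \pi=(1\otimes\varphi)R,\quad \pi_-=(1\otimes\varphi)R_{21}^{-1}.
\]
Then
\begin{equation}\label{eq_rankone}
 Y=X-\kappa\xi\pi,\qquad \xi_-=\kappa X^{-1}\xi,\qquad\pi_-=\kappa\pi X^{-1}.
\end{equation}
On $M\otimes V\otimes V$, let $Y_1=Y\otimes1$, and let $Y_2$ be the operator $Y$ of the module $M\otimes V$. Thus $Y_2=\Rc Y_1\Rc$, with $\Rc$ acting on the last two factors.

\begin{prop}[Coideal property]\label{prop_coideal}
\hfill
\begin{enumerate}
\item We have $\Delta(\B)\subset\B\otimes\U$, and $w$ is $\B$-invariant.
\item The maps $\xi,\xi_-,\pi,\pi_-,Y$ are $\B$-linear.
\item The operator $Y_1Y_2=Y_2Y_1$ commutes with $\Rc$ and acts on $M\otimes\Omega$ as $q^2$.
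\end{enumerate}
\end{prop}
\begin{proof}
The inclusion follows from $(\Delta\otimes1)(Y)=R_{32}Y_{13}R_{23}$. By \eqref{eq_R},
\begin{equation}\label{eq_ww}
 \Rc(w\otimes w)=qw\otimes w-z\Omega,\qquad (\varphi\otimes1)\Rc(w\otimes v)=(q-q^{-1}S)v.
\end{equation}
Together with \eqref{eq_bmw}, this yields
\[
 (S\otimes1)\Rc(w\otimes v)=\Rc^{-1}(w\otimes v)-\varphi(v)(q^{-1}w\otimes w+z\sigma^{-1}\Omega)=\Rc^{-1}(w\otimes Sv).
\]
Hence $Y(w\otimes v)=\kappa w\otimes Sv$, so the entries of $Y$ act on $w$ through the counit. So does $\U'$. This proves (1).

By (1), the map $w\otimes\cdot\colon M\to V\otimes M$ is $\B$-linear. Hence so are $\varphi$ and $\varphi\otimes1$. Composing these maps with braidings gives (2).

Since the entries of $Y$ lie in $\B$, the operator $Y$ is defined on $W\otimes V$ for every $\B$-module $W$ and is natural in $W$. So $Y_2$ commutes with the $\B$-linear map $Y_1$. It follows that $Y_1Y_2$ commutes with $\Rc$. With $S_1=S\otimes1$, the braid relation gives
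\[
 Y_1Y_2=\kappa^2\Rc_{V\otimes V,M}(S_1\Rc S_1\Rc\otimes1)\Rc_{M,V\otimes V}.
\]
Now $S_1\Omega=\Omega-\sigma w\otimes w$. Therefore $\Rc S_1\Omega=q\sigma(\Omega-w\otimes w)$ and $S_1\Rc S_1\Omega=q\sigma\Omega$. The eigenvalue on $M\otimes\Omega$ is thus $\kappa^2\sigma^2=q^2$.
\end{proof}

From now on, $a,b,a^*,b^*$ also denote the $\U'$-linear maps $\cdot\otimes a$, $\cdot\otimes b$, $1\otimes a^*$, $1\otimes b^*$. We have $Sb=-a$, $Sa=(1-\sigma)a-\sigma b$, and $S=1$ on $V'$. Multiplying block triangular matrices, we obtain the block form of $Y$ with respect to the order $(b,V',a)$:
\begin{equation}\label{eq_block}
 Y=\begin{pmatrix}0&0&-\sigma\kappa\\0&q^2X'&\eta\\-\kappa&\eta^\dagger&\zeta\end{pmatrix}.
\end{equation}
Its blocks are $\U'$-linear. If $\mathsf{pr}$ denotes the projection onto $M\otimes V'$, then
\begin{equation}\label{eq_eta}
 \eta=\kappa R'_{21}\,\mathsf{pr}\,(Ra+\sigma R_{21}^{-1}b),\qquad \eta^\dagger=\kappa(a^*R_{21}+b^*R^{-1})R'.
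\end{equation}

\subsection{Generators}
Put $\varphi_i=\sigma_iv_i^*+v_{\bar i}^*$.

\begin{defi}[The elements $J_m$]
Set
\begin{align*}
 J_{N-2i+1}&=K_i^{-1}&&(1\le i\le n),\\
 J_{N-2i}&=q^{2\rho_i-3/2}\bigl(R[\varphi_{i+1},v_i]+\sigma_iR_{21}^{-1}[\varphi_{i+1},v_{\bar i}]\bigr)&&(1\le i<n),\\
 J_1&=z(E_n+q^{-1/2}F_nK_n)&&\text{in type }B,\\
 J_0&=\la1\ra K_n^2+\{2\}(q^{-1}K_nF_nK_n-qE_n)&&\text{in type }C.
\end{align*}
\end{defi}

These definitions are compatible with the passage from $\U$ to $\U'$. Hence a statement about a single $J_m$ need only be proved for $m=N-1$ and $m=N-2$. Triangularity, \eqref{eq_cross} and \eqref{eq_eta} give
\begin{equation}\label{eq_J}
 J_{N-1}=b^*\xi=\pi b,\qquad q^{5/2}J_{N-2}=\pi'_-\eta=\sigma'\eta^\dagger\xi'_-\quad(n\ge2).
\end{equation}
In rank one, identifying $M\otimes v_0$ with $M$, they give
\begin{equation}\label{eq_Jlow}
 J_1=q^{-2}\la\hf\ra\eta,\quad\eta^\dagger=(1+q^{-1})\eta\quad(\so_3),\qquad\qquad J_0=q^{-2}\zeta\quad(\spp_2).
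\end{equation}

\begin{prop}[Generators]\label{prop_gen}
The element $J_m$ lies in $\A_{m+1}$, and it commutes with $\A_{m-1}$ if $m\ge1$. The $J_m$ and the $K_i=J_{N-2i+1}^{-1}$ generate $\U$.
\end{prop}
\begin{proof}
The first assertion follows from \eqref{eq_J}, \eqref{eq_Jlow} and Proposition \ref{prop_coideal} (2). For $i<n$, the element $J_{N-2i}$ has four weight components, of weights $\pm\epsilon_i\pm\epsilon_{i+1}$. Those of weights $\alpha_i$ and $-\alpha_i$ are
\[
 \theta q^{1/2}zK_{i+1}E_i\quad\text{and}\quad\theta q^{-1/2}zF_iK_i.
\]
In type $D$, the other two components of $J_2$ are $q^{1/2}zK_n^{-1}E_n$ and $q^{-1/2}zF_nK_{n-1}$. In types $B$ and $C$, the generators $E_n,F_n$ appear in $J_1$ and $J_0$ respectively. Conjugation by the $K_i$ separates the weight components, and the assertion follows.
\end{proof}

Explicitly, put $[x,y]_q=qxy-yx$ and $m=N-2i$ with $i<n$. Then
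\begin{equation}\label{eq_chev}
 E_iK_i^{-1}=\frac{[J_{m-1},[J_m,J_{m+1}]_q]_q}{\theta q^{1/2}z^3},\qquad
 F_iK_{i+1}^{-1}=\frac{[[J_{m+1},J_m]_q,J_{m-1}]_q}{\theta q^{1/2}z^3}.
\end{equation}

\subsection{The formulas}
Let $\Lambda$ be a pattern, let $1\le m<N$, and write $l=l_{m,i}$. Define
\begin{align}
 A^+_{m,i}(\Lambda)&=\frac{\prod_j\{l+\hf-l_{m+1,j}\}}{f_m(l)\,e_m(l+\hf)\,p_{\Lambda_m,i}(l)},\label{eq_Aplus}\\
 A^-_{m,i}(\Lambda)&=-\theta\,\frac{p_{\Lambda_{m-1}}(l-\hf)\prod_j\{l-\hf+l_{m+1,j}\}}{f_m(l)\,e_m(l-\hf)\,p_{\Lambda_m,i}(l)}.\label{eq_Aminus}
\end{align}
Suppose that the step $s$ at $\Lambda_m$ is a loop, of value $\delta=\pm1$. Put $g(t)=q^t-\delta q^{-t}$ and
\begin{equation}\label{eq_d}
 d_s(\Lambda)=c\,\frac{\prod_jg(l_{m+1,j})\prod_jg(l_{m-1,j})}{\prod_jg(l_{m,j}-\hf)\,g(l_{m,j}+\hf)},\qquad
 c=\begin{cases}\la\hf\ra&\text{in type }B,\\1&\text{in type }C,\\-\delta/2&\text{in type }D.\end{cases}
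\end{equation}
In type $C$, the single factor $g(0)$ is omitted from the denominator. Let $D_m(\Lambda)$ be the sum of $d_s(\Lambda)$ over all such $s$.

\begin{thm}[Gelfand--Tsetlin formulas]\label{thm_main}
For every dominant weight $\lambda$, the module $V(\lambda)$ has a basis $\{\vv_\Lambda\}$, indexed by the patterns of shape $\lambda$, such that
\[
 J_m\vv_\Lambda=\sum_iA^+_{m,i}(\Lambda)\vv_{\Lambda+\epsilon_{m,i}}+\sum_iA^-_{m,i}(\Lambda)\vv_{\Lambda-\epsilon_{m,i}}+D_m(\Lambda)\vv_\Lambda\qquad(1\le m<N).
\]
Terms whose index is not a pattern are omitted. In type $C$, moreover, $J_0\vv_\Lambda=\la2l_{1,1}\ra\vv_\Lambda$.
\end{thm}

\section{Branching rules}\label{sect_branch}
\subsection{Homomorphisms}
\begin{lem}[Spherical vectors]\label{lem_hom}
Let $w_k$ be the projection of $w^{\otimes k}$ to $V(k\epsilon_1)$. For $\U$-modules $M,M'$, the assignment $f\mapsto f(w_k\otimes\cdot)$ is an isomorphism
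\[
 \bigoplus_{k\in\mathbb Z_{\ge0}}\Hom_\U(V(k\epsilon_1)\otimes M,M')\to\Hom_\B(M,M').
\]
\end{lem}
\begin{proof}
Since $\B$ is a right coideal, we have $\Hom_\B(M,M')\simeq\Hom_\B(\Bbbk,M'\otimes M^*)$. So it suffices to determine the $\B$-invariants of each $V(\lambda)$. The vector $w_k$ is invariant, and its component of highest weight is nonzero.

Conversely, let $v\in V(\lambda)$ be a nonzero invariant, and let $v^+$ be its component of largest $\epsilon_1$-weight. Then $v^+$ is $\U'$-invariant. Since $\eta v=0$, equation \eqref{eq_eta} gives $R[f,a]v^+=0$ for all $f\in V'^*$. Thus $E_1v^+=0$, and also $E_2v^+=0$ for $\so_4$. For $\spp_2$, use $J_0v=\la1\ra v$ instead.

Hence $v^+$ is a highest weight vector, $\lambda$ is a multiple of $\epsilon_1$, and the invariants have dimension at most one. A half-integer multiple can occur only for $\so_3$. In that case $J_1$ is invertible, being tridiagonal of even size with zero diagonal and nonzero adjacent entries. So there are no invariants.
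\end{proof}

\subsection{Decompositions}
\begin{thm}[Branching rules]\label{thm_branch}
There are $\B$-modules $W_\nu$, indexed by the rows of level $N-1$, such that $\dim\Hom_\B(W_\nu,W_{\nu'})=\delta_{\nu,\nu'}$ and the following hold.
\begin{enumerate}
\item $V(\lambda)|_\B\simeq\bigoplus_{\nu\prec\lambda}W_\nu$.
\item $W_\nu|_{\U'}\simeq\bigoplus_{\mu\prec\nu}V'(\mu)$.
\item $W_\nu\otimes V\simeq\bigoplus_{s\colon\nu\to\nu'}W_{\nu'}$, where $s$ runs over the steps at $\nu$. The operator $Y$ acts on the summand indexed by $s$ as $qx_s$.
\end{enumerate}
\end{thm}
\begin{proof}
We will use the following consequence of Proposition \ref{prop_coideal} (3). Suppose that $g\colon W\otimes V\to W'$ is a nonzero $\B$-linear map with $gY=yg$. Then
\begin{equation}\label{eq_adj}
 \tilde g=(g\otimes1)(\cdot\otimes\Omega)\colon W\to W'\otimes V\quad\text{is nonzero, and}\quad Y\tilde g=q^2y^{-1}\tilde g.
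\end{equation}

\emph{Decompositions in the orthogonal case.} Let $\mathfrak k\simeq\so_{N-1}$ be the stabilizer of $w$ at $h=0$. Give the $\U$-modules their usual $\mathbb C[\![h]\!]$-lattices. The spaces of $\U$-linear maps between lattices reduce modulo $h$ to the classical ones.

By the theory of spherical harmonics, the map of Lemma \ref{lem_hom} reduces to an isomorphism onto the space of $\mathfrak k$-linear maps. Its image over $\mathbb C[\![h]\!]$ is therefore saturated, and consists of all $\B$-linear maps that preserve the lattices. Thus the algebra of such endomorphisms of $M$ is a flat deformation of the semisimple algebra of classical $\mathfrak k$-endomorphisms.

We may now lift matrix units. This gives $\B$-summands $W_\nu$ which reduce to the simple $\mathfrak k$-modules and have the same homomorphism dimensions. The three decompositions follow from their classical counterparts.

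\emph{Decompositions in the symplectic case.} Consider the split Grothendieck group of finite-dimensional $\B$-modules, with the bilinear form $\dim\Hom_\B$. Define classes $\omega_\nu$ by the unitriangular system $[V(\lambda)]=\sum_{\nu\prec\lambda}\omega_\nu$.

The symplectic Pieri rule \cite{Sun90} states that the multiplicity of $V(\lambda')$ in $V(k\epsilon_1)\otimes V(\lambda)$ is the number of $\nu\prec\lambda,\lambda'$ with $|\lambda|+|\lambda'|-2|\nu|=k$. By Lemma \ref{lem_hom}, the $\omega_\nu$ are therefore orthonormal.

For any $\lambda$ and $\nu$, there are as many steps $\lambda\to\lambda'$ with $\nu\prec\lambda'$ as steps $\nu\to\nu'$ with $\nu'\prec\lambda$. If $\nu\prec\lambda$, this follows from Lemma \ref{lem_cancel}, since both rows have $2n$ formal steps. Otherwise both numbers are $1$ if exactly one inequality fails, and fails by $1$, and both are $0$ in all other cases. Hence
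\begin{equation}\label{eq_class}
 \omega_\nu\otimes V=\sum_{s\colon\nu\to\nu'}\omega_{\nu'}.
\end{equation}

We prove by induction that each $\omega_\nu$ is the class of a module $W_\nu$. This is clear for $\nu=0$. Assume it for $|\nu|\le d$, and call direct sums of these modules \emph{old}. By the Krull--Schmidt theorem, $V(\lambda)$ is old for $|\lambda|\le d$.

Call a scalar \emph{large} if it equals $q^j$ with $j\ge3$. Suppose that $\psi\colon W\to V(\lambda)\otimes V$ is an eigenvector of $Y$ which is killed by $\pi$ and by the projections to all $V(\lambda-\epsilon_i)$. Then $Y\psi=X\psi$ by \eqref{eq_rankone}, so its eigenvalue is large. The dual statement holds for maps out of $V(\lambda)\otimes V$, with $\xi$ in place of $\pi$.

Let $|\nu|=d$, and regard $Z=W_\nu\otimes V$ as a summand of $V(\nu)\otimes V$. Let $\nu\to\nu'$ be a loop or a lowering step. By \eqref{eq_class}, the spaces $\Hom_\B(W_{\nu'},Z)$ and $\Hom_\B(Z,W_{\nu'})$ are lines. Let $f$ and $g$ span them. Both are eigenvectors of $Y$.

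We claim that $gf\ne0$. If not, every map to an old module kills $f$, and $g$ kills every map from an old module. So the eigenvalues of $f$ and $g$ are large. The eigenvalue of $\tilde g\colon W_\nu\to W_{\nu'}\otimes V$ is also large. Indeed, if $\nu'=\nu$, then $\tilde g$ is a multiple of $f$. If $|\nu'|=d-1$, apply the previous criterion with $\lambda=\nu'$, noting that $W_\nu$ has no nonzero map to any $V(\lambda')$ with $|\lambda'|<d$. This contradicts \eqref{eq_adj}, and the claim follows.

Thus all these $W_{\nu'}$ split off from $Z$. By \eqref{eq_class}, the complement $Z_+$ has no nonzero maps to or from old modules. The modules $W_{\nu''}\otimes V$ with $|\nu''|<d$ are old, again by \eqref{eq_class}. So $V(\nu)\otimes V$ is the direct sum of an old module and $Z_+$, and every endomorphism preserves both parts.

Apply this to the projection onto $V(\nu+\epsilon_i)$. That module is the direct sum of an old module and a summand $Z_i$ of $Z_+$. The multiplicities in its old part are given by the bilinear form, so $[Z_i]=\omega_{\nu+\epsilon_i}$. This completes the induction.

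We obtain (1) and the decomposition in (3). Zhelobenko's rule \cite{Zhe62} states that $V'(\mu)$ occurs in $V(\lambda)$ with multiplicity $\#\{\nu\mid\mu\prec\nu\prec\lambda\}$. By unitriangularity, it gives (2).

\emph{Eigenvalues.} Suppose that $s\colon\nu\to\nu'$ increases $|\nu_i|$. Choose $\lambda\succ\nu$ with $\lambda_i=|\nu_i|$. Then $\pi$ vanishes on $W_{\nu'}$, which occurs in $V(\lambda)\otimes V$ only inside $V(\lambda+\epsilon_i)$. So $Y=X=q^{2l_i(\lambda)+1}=qx_s$ on it. The reverse steps are covered by \eqref{eq_adj}.

At $h=0$ we have $Y=1\otimes S$, where $S$ is the reflection in $w$ if $\theta=1$, and is unipotent if $\theta=-1$. Hence the eigenvalues of $Y$ on $\Hom_\B(W_\nu,W_\nu\otimes V)$ reduce to the values of the loops, which are distinct. By \eqref{eq_adj}, this set of eigenvalues is stable under $y\mapsto q^2/y$. Each of them is therefore $qx_s$.

Only the two moves between $\nu_n=\hf$ and $\nu_n=-\hf$ in type $B$ remain. Let $\iota$ act on the weight $\mu$ by $(\sqrt{-1})^{2\mu_1}$. It commutes with $S$, so it normalizes $\B$ and $\iota\otimes\iota$ commutes with $Y$. Since $\iota w=-w$, it induces at $h=0$ an outer automorphism of $\mathfrak k$, which changes the sign of $\nu_n$. So the two eigenvalues are equal. By \eqref{eq_adj} and reduction modulo $h$, both equal $q$, as required.
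\end{proof}

Assertions (1) and (3) also hold for $\so_2$, with $W_\emptyset=\Bbbk$. Iterating the theorem gives a canonical decomposition into lines,
\[
 V(\lambda)=\bigoplus_\Lambda L_\Lambda.
\]
By Proposition \ref{prop_gen}, $J_m$ changes only the row of level $m$.

\subsection{Symmetries}\label{ssect_sym}
In type $B$, each even level $m\ge2$ has an operator $\iota$ as in the last proof. Conjugation by it preserves the chain, fixes $J_m$, and changes the signs of $J_{m\pm1}$. It changes the sign of the last entry at level $m$. It fixes all other rows, since it centralizes $\A_{m-1}$ and acts on each module as an element of $\A_{m+1}$.

In type $D$, the diagram automorphism acts on $V$ by exchanging $v_n$ and $v_{\bar n}$. It preserves the chain and fixes $J_m$ for $m\ge2$. It changes the sign of the last entry at every even level. By Theorem \ref{thm_branch} (2), it fixes the rows of odd level.

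\section{Matrix elements}\label{sect_matrix}
We first split $J_m$ according to steps. On $W_\nu\subset V(\lambda)$, write $\xi=\sum_s\xi_s$, where $s\colon\nu\to\nu'$ runs over the steps with $\nu'\prec\lambda$, and
\[
 \xi_s\colon W_\nu\to W_{\nu'}\otimes V,\qquad Y\xi_s=qx_s^{-1}\xi_s.
\]
Similarly, on $V'(\mu)\subset W_\nu$, write $\eta=\sum_s\eta_s$ with $X'\eta_s=x_s^{-1}\eta_s$. Substituting these in \eqref{eq_J} and \eqref{eq_Jlow}, we obtain $J_m=\sum_sJ^s$ on $L_\Lambda$, for each $m\ge1$. The operator $J^s$ maps $L_\Lambda$ to the line obtained by performing $s$ at level $m$. It is zero if the resulting array is not a pattern.

\subsection{Determinants}
For rows $\nu\prec\lambda$ of levels $m-1$ and $m$, define a rational function of $u=q^{2t}$ by
\[
 \Phi_{\lambda,\nu}=\frac{p_\nu(t)\,e_{m-1}(t-\hf)}{p_\lambda(t-\hf)\,e_m(t)}.
\]
We write $\res_xF$ for the residue of $F\,du/u$ at $u=x$. In particular, $1/\{t-t_0\}$ contributes the factor $1$ to a residue at $t=t_0$.

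\begin{lem}[Ratios of determinants]\label{lem_det}
Let $\mu\prec\nu\prec\lambda$ have levels $N-2,N-1,N$.
\begin{enumerate}
\item On $\Hom_\B(W_\nu,V(\lambda)\otimes V)$, we have $\det(u-Y)/\det(u-X)=q^{-\rho}\Phi_{\lambda,\nu}$. This also holds for $\so_2$.
\item On $\Hom_{\U'}(V'(\mu),W_\nu\otimes V)$, with $X'$ acting on the middle block of \eqref{eq_block}, we have
\[
 qu\det(qu-q^2X')/\det(qu-Y)=q^{-\rho-1}\Phi_{\nu,\mu}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the eigenvalues of $X$ are the $x_s$ for the good steps at $\lambda$. Those of $Y$ are the $q/x_s$ for the good steps at $\nu$. In (2), the same holds for $q^{-1}Y$ and $qX'$, with the pair $(\nu,\mu)$.

By Lemma \ref{lem_cancel}, the ratios do not change if we take the products over all formal steps. Now use
\[
 (u-q^{2c+2l})(u-q^{2c-2l})=uq^{2c}\{t-c-l\}\{t-c+l\}.
\]
The orthogonal loops supply the factors $e_m$.
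\end{proof}

Let $P$ denote the spectral projection for the indicated eigenvalue. On the first space, $\xi\pi$ has rank at most one. By \eqref{eq_rankone}, the ratio in (1) equals $1+\kappa\pi(u-X)^{-1}\xi$, and its inverse equals $1-\kappa\pi(u-Y)^{-1}\xi$. Taking residues gives
\begin{align}
 \pi P\xi&=-\kappa^{-1}yq^{\rho}\res_y\Phi_{\lambda,\nu}^{-1}&&(Y=y),\label{eq_w1}\\
 \pi_-P\xi_-&=\kappa x^{-1}q^{-\rho}\res_x\Phi_{\lambda,\nu}&&(X=x).\label{eq_w2}
\end{align}
By \eqref{eq_block} and Cramer's rule, the ratio in (2) equals $a^*(qu-Y)^{-1}a$. Its inverse is the Schur complement
\[
 qu-\zeta-\sigma\kappa^2(qu)^{-1}-\eta^\dagger(qu-q^2X')^{-1}\eta.
\]
Using also $Yb=-\kappa a$ and $b^*Y=-\sigma\kappa a^*$, we get
\begin{align}
 b^*Pb&=\sigma\kappa^2y^{-1}q^{-\rho-1}\res_{y/q}\Phi_{\nu,\mu}&&(Y=y),\label{eq_w3}\\
 \eta^\dagger P\eta&=-xq^{\rho+3}\res_{qx}\Phi_{\nu,\mu}^{-1}&&(X'=x).\label{eq_w4}
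\end{align}

\subsection{A step and its reverse}
\begin{prop}[Returning paths]\label{prop_return}
Let $s$ be a step at level $m$ which takes $\Lambda$ to a pattern $\Lambda'$.
\begin{enumerate}
\item If $\Lambda'=\Lambda+\epsilon_{m,i}$, then $J^{\bar s}J^s$ acts on $L_\Lambda$ as $A^+_{m,i}(\Lambda)A^-_{m,i}(\Lambda')$. This scalar is nonzero.
\item If $s$ is a loop, then $J^s$ acts on $L_\Lambda$ as $\pm d_s(\Lambda)$.
\end{enumerate}
\end{prop}
\begin{proof}
First assume that $s$ is not a move between the last entries $0$ and $\pm1$ of an orthogonal row of even level. Exclude also $m=1$ in type $B$. We claim that
\begin{equation}\label{eq_resres}
 J^{\bar s}J^s=-\theta\,\res_{q/x_s}\bigl(\Phi_{\Lambda_{m+1},\Lambda_m}^{-1}\bigr)\,\res_{1/x_s}\bigl(\Phi_{\Lambda'_m,\Lambda_{m-1}}\bigr).
\end{equation}

Let $m=N-1$ and $s\colon\nu\to\nu'$, and put $\mu=\Lambda_{N-2}$. Let $\psi\colon W_\nu\to W_{\nu'}\otimes V$ and $\psi^*$ be the inclusion and projection for the summand indexed by $\bar s$. Write $\xi_s=c_1\psi$, and let $c_2\psi^*$ be the corresponding component of $\pi$. Put $\tilde J^s=c_2\psi^*b$.

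Since $J_{N-1}=\pi b$, we have $\tilde J^s=J^{\bar s}$ whenever $s$ is the only step from $\nu$ to $\nu'$. If there are two loops, this gives only $\sum J^s=\sum\tilde J^s$. In that case we use $a^*\xi=\pi_-b$, which follows from \eqref{eq_cross}. It is equivalent to $b^*Y\xi=q^2\pi Y^{-1}b$, so $\sum x_sJ^s=\sum x_s\tilde J^s$. Hence $\tilde J^s=J^{\bar s}$ again.

It follows that $J^{\bar s}J^s$ is the product of two scalars. The first is $c_1c_2=\pi P\xi$, for the pair $(\lambda,\nu)$. The second is $b^*\psi\psi^*b=b^*Pb$, for the pair $(\nu',\mu)$. In both, $y=q/x_s$. So \eqref{eq_w1}, \eqref{eq_w3} and $\sigma\kappa=\theta q$ give \eqref{eq_resres}.

For $m=N-2$ there is at most one loop. The two expressions in \eqref{eq_J} give in the same way
\[
 J^{\bar s}J^s=q^{-5}\sigma'\,(\eta^\dagger P\eta)(\pi'_-P\xi'_-).
\]
Now \eqref{eq_resres} follows from \eqref{eq_w4} and from \eqref{eq_w2} for $\U'$, where $\rho'=\rho-1$.

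For a move between $l_{m,i}=l$ and $l+1$, in either direction, \eqref{eq_resres} evaluates to
\begin{equation}\label{eq_product}
 -\theta\,\frac{p_{\Lambda_{m+1}}(l+\hf)\,p_{\Lambda_{m-1}}(l+\hf)}{f_m(l)f_m(l+1)\,e_m(l+\hf)^2\,p_{\Lambda_m,i}(l)\,p_{\Lambda_m,i}(l+1)}.
\end{equation}
This is the product in (1). It is nonzero because both $\Lambda$ and $\Lambda'$ satisfy the interlacing conditions.

For the excluded moves, take the two steps from last entries $\pm1$ to $0$. The first residue is the same for both. The second is the sum of their contributions, so the right side of \eqref{eq_resres} is the sum of the two products. These products are equal by \S\ref{ssect_sym}. The singular factor in the second residue is $e_{m-1}(t-\hf)/\{t-\hf\}^2$, which contributes $2/f_m(0)$. So each product is again given by \eqref{eq_product}.

For a symplectic loop, \eqref{eq_resres} is \eqref{eq_product} at $l=-\hf$, which equals $d_s^2$. For an orthogonal loop of value $\delta$, we evaluate at $q^{2t}=\delta$, where
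\[
 p_\nu(t)=\prod_j\bigl(-g(l_j(\nu))^2\bigr),\qquad p_\nu(t\pm\hf)=\prod_j\bigl(-g(l_j(\nu)-\hf)\,g(l_j(\nu)+\hf)\bigr).
\]
The rows of levels $m\pm1$ have an odd number of entries in total. The factors $e_m,e_{m\pm1}$ contribute $\frac14$ in type $D$ and $\la\hf\ra^2$ in type $B$. So \eqref{eq_resres} equals $d_s^2$.

Finally, for $\so_3$, equation \eqref{eq_w4} gives $\eta^\dagger\eta=q^{7/2}\la\hf\ra\{l_{2,1}\}^2$. By \eqref{eq_Jlow}, we get $J_1^2=\la\hf\ra^2\{l_{2,1}\}^2=d_s^2$.
\end{proof}

\begin{cor}[Simplicity]\label{cor_simple}
The $\B$-modules $W_\nu$ are simple.
\end{cor}
\begin{proof}
If $n=1$, they are one-dimensional. Otherwise, $W_\nu$ is multiplicity-free over $\U'$, and the rows $\mu\prec\nu$ are connected by moves. For each such move, some row of level $N-3$ interlaces both of its ends. So $J_{N-2}\in\B$ has nonzero components along that move in both directions.
\end{proof}

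\subsection{Exchange relations}
\begin{prop}[Squares]\label{prop_square}
Let $s,r$ be two distinct raising moves, or a raising move and a loop in either order. Assume that they can be performed on $\Lambda$ in both orders, through patterns. Then the following hold on $L_\Lambda$.
\begin{enumerate}
\item If their levels differ by at least $2$, then $J^sJ^r=J^rJ^s$.
\item If their levels are equal, then $(qx_s-q^{-1}x_r)J^rJ^s=(q^{-1}x_s-qx_r)J^sJ^r$.
\item If $s$ has level $m$ and $r$ has level $m-1$, then $(x_r-qx_s)J^sJ^r=(qx_r-x_s)J^rJ^s$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) An operator $J^s$ of level $m$ is $\A_{m-1}$-linear, and the operators of level at most $m-2$ are natural with respect to such maps.

(2) Let the level be $N-1$, and let the two steps take $\nu$ to $\nu''\ne\nu$. The two orders define two lines in $\Hom_\B(W_\nu,W_{\nu''}\otimes V\otimes V)$. Their sum $H$ is the whole space or an eigenspace of $Y_1Y_2$, so it is stable under $\Rc$. By \eqref{eq_bmw}, we have $\Rc-\Rc^{-1}=z$ on $H$.

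On the line where $s$ comes first, $(Y_1,Y_2)=(q/x_r,q/x_s)$. On the other line the eigenvalues are exchanged. They are distinct. From $\Rc Y_1=Y_2(\Rc-z)$, the two diagonal entries of $\Rc+q^{-1}$ are
\begin{equation}\label{eq_diag}
 \frac{q^{-1}x_s-qx_r}{x_s-x_r},\qquad\frac{qx_s-q^{-1}x_r}{x_s-x_r}.
\end{equation}
Their sum is $q+q^{-1}$, so the $q$-eigenspace of $\Rc$ in $H$ is a line.

We have $J_{N-1}^2=(b^*\otimes b^*)(\xi\otimes1)\xi$, and $(\xi\otimes1)\xi=\Rc_{V\otimes V,M}(w\otimes w\otimes\cdot)$. By \eqref{eq_ww}, the component of the latter in $H$ is a $q$-eigenvector. The functional $b^*\otimes b^*$ is a left $q$-eigenvector. So the contributions $J^rJ^s$ and $J^sJ^r$ of the two lines are proportional to \eqref{eq_diag}.

At level $N-2$ the same argument applies with $X'$ in place of $q^{-1}Y$, once we check the two eigenvector properties. Naturality of $\pi'_-$ gives
\[
 q^5J_{N-2}^2=\pi'_-(\pi'_-\otimes1)(\Rc')^{-1}(\eta\otimes1)\eta.
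\]
The map $\pi'_-(\pi'_-\otimes1)$ is $\varphi'\otimes\varphi'$ composed with an inverse braiding. By the transpose of the first equation in \eqref{eq_ww}, it is a left $q$-eigenvector on $H$.

For $v\in V'(\mu)$, the vector $Y_1\Rc Y_1(v\otimes a\otimes a)$ is a $q$-eigenvector of $\Rc$, by Proposition \ref{prop_coideal} (3). By \eqref{eq_R}, its component in $M\otimes V'\otimes V'$ is a $q$-eigenvector of $\Rc'$ modulo $M\otimes\Omega'$. By \eqref{eq_block}, that component equals
\[
 (\eta\otimes1)\eta v+z\sigma\kappa q^2(X'\otimes1)(v\otimes\Omega').
\]
The second term lies in $V'(\mu)\otimes V'\otimes V'$, so it does not contribute to $H$. This proves (2).

(3) Let $m=N-1$ and $y=q/x_s$, and put $\chi=\mathsf{pr}\,\xi_s$. By \eqref{eq_block}, the equation $Y\xi_s=y\xi_s$ implies
\[
 -\sigma\kappa(y-q^2X')\chi=y\,\eta J^s.
\]
By naturality, $(\xi_s\otimes1)Y=\Rc Y_1\Rc(\xi_s\otimes1)$. Apply this to $\cdot\otimes a$ and take the component in $M\otimes b\otimes V'$. Using \eqref{eq_R} and \eqref{eq_block}, we find
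\[
 (J^s\otimes1)\eta=q^{-1}\eta J^s-z\sigma\kappa\chi.
\]
Eliminating $\chi$ gives
\[
 (y-q^2X')(J^s\otimes1)\eta=q(y-X')\eta J^s.
\]
Take the component indexed by $r$, on which $X'=x_r^{-1}$, and apply $\pi'_-$. For $\so_3$ the last operation is unnecessary. This proves the relation.

If $m\equiv N\pmod 2$, we rename $\A_m$ as $\U$. Then $J^s$ is a scalar multiple of $T=\pi\psi$, where $\psi\colon M\to M'\otimes V$ is $\U$-linear and $X\psi=x\psi$ with $x=x_s^{-1}$. By \eqref{eq_rankone}, we have $\kappa\xi T=(x-Y)\psi$. Naturality, the braid relation and the second equation in \eqref{eq_ww} give
\[
 \kappa(T\otimes1)\xi=\kappa(\pi\otimes1)\Rc(\xi\otimes1)\psi=(qX-q^{-1}Y)\psi.
\]
Hence $(x-Y)(T\otimes1)\xi=(qx-q^{-1}Y)\xi T$. Take the component indexed by $r$, on which $Y=q/x_r$, and apply $b^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
Every pattern can be raised, one entry at a time, to the \emph{maximal pattern}, whose $i$-th entry in each row is $\lambda_i$. Indeed, among the entries that differ from those of the maximal pattern, take the least index $i$ and then the greatest level. This entry can be raised. Also, if two different entries of a pattern can each be raised, then they can be raised together.

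\emph{Diagonal entries.} We determine the signs in Proposition \ref{prop_return} (2). Let $s$ be a loop at level $m$, and raise some $l_{k,i}$ from $l$ to $l+1$, preserving the loop. If $x_s=1$, assume that $l>0$ when $|k-m|\le1$. By Proposition \ref{prop_square}, the scalar $J^s$ is multiplied by
\[
 \frac{g(l-\hf)}{g(l+\frac32)}\quad(k=m),\qquad\frac{g(l+1)}{g(l)}\quad(k=m\pm1),\qquad1\quad\text{otherwise}.
\]
The same is true of $d_s$. So the sign does not change under these raisings.

Suppose first that $N-m$ is odd. For $m=1$ in type $D$, the formula reads $K_n^{-1}=q^{-l_{2,1}}$, which is clear. Otherwise we may assume that $m=N-1$. Write $\nu=\Lambda_{N-1}$ and $\mu=\Lambda_{N-2}$.
\begin{itemize}
\item In type $B$, the sign is the same for all patterns. At $q=1$ we have $d_s=1$, and the trace of $K_1^{-1}$ is positive. So the sign is $+$.

\item In type $C$, the loop occurs when $\nu_n=0$. Raising all other entries, we reach $\mu=(\lambda_1,\dots,\lambda_{n-1})$ and $\nu=(\mu,0)$. There $d_s=\{\lambda_n+1\}/\{1\}$. This loop gives the only nonzero diagonal entry of $K_1^{-1}$ on the multiplicity space of $V'(\mu)$. The trace on that space is a sum of powers of $q$, so the sign is $+$.

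\item In type $D$, the maximal pattern has $\mu=(\lambda_1,\dots,\lambda_{n-1})$. The module $V'(\mu)$ occurs once, and is generated by the extremal vector of weight $(\lambda_n,\lambda_1,\dots,\lambda_{n-1})$. Hence $J_{N-1}=q^{-\lambda_n}$ on it. The two values of $d_s$ there are $\la\lambda_n\ra/2$ and $-\{\lambda_n\}/2$, the second being zero or absent if $\lambda_n=0$. This forces the sign $+$ for each nonzero term.

The formula follows whenever $\mu_{n-1}>0$. It also follows when $\mu_{n-1}=0$, since then only the loop of value $-1$ contributes. The case $\mu_{n-1}<0$ follows by the diagram automorphism.
\end{itemize}

If $N-m$ is even, loops occur only in type $B$, with $m$ odd. The sign is constant on the patterns whose rows of levels $m\pm1$ have only positive entries, since this set is closed under raising. By \S\ref{ssect_sym}, it is then constant on all patterns with $d_s\neq0$.

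At an even level, we are free to relabel the modules by changing the sign of the last entry; this does not affect any statement proved so far. We do so, if necessary, at levels $2,4,\dots,N-1$ in turn. In this way we make the signs at levels $1,3,\dots,N-2$ all equal to $+$.

\emph{Off-diagonal entries.} Choose a nonzero vector in the line of the maximal pattern. For any other $\Lambda$, choose a raising move $s\colon\Lambda\to\Lambda+\epsilon_{m,i}$, and define $\vv_\Lambda\in L_\Lambda$ recursively by
\[
 J^s\vv_\Lambda=A^+_{m,i}(\Lambda)\vv_{\Lambda+\epsilon_{m,i}}.
\]
By Proposition \ref{prop_return} (1), this determines a nonzero vector.

We check that it does not depend on $s$. Let $s$ and $r$ raise the coordinates $l$ and $l'$, and compare the products of the coefficients \eqref{eq_Aplus} in the two orders. The ratio of the product with $s$ first to the product with $r$ first is
\[
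 1,\qquad\frac{\{l-l'-1\}}{\{l-l'+1\}},\qquad\frac{\{l'-l-\hf\}}{\{l'-l+\hf\}}
\]
in the three cases of Proposition \ref{prop_square}. These are exactly the ratios $J^rJ^s/J^sJ^r$ given there. Independence follows by induction on the distance to the maximal pattern.

Thus the raising coefficients are the $A^+_{m,i}$. By Proposition \ref{prop_return} (1), the lowering coefficients are the $A^-_{m,i}$.

Finally, for $\spp_2$, equation \eqref{eq_block} shows that $\zeta$ is the trace of $Y$ on $W_\nu\otimes V$. This trace is $q^2\la2l_{1,1}\ra$, so $J_0$ acts as $\la2l_{1,1}\ra$. This completes the proof. \qed

\begin{cor}[Specialization]
The formulas of Theorem \ref{thm_main} define the simple module of highest weight $\lambda$ over $\mathbb Q(q^{1/2})$. They also do so when $q^{1/2}$ is any nonzero complex number that is not a root of unity.
\end{cor}
\begin{proof}
The matrices of the $J_m$ have entries in $\mathbb Q(q^{1/2})$, whose poles in $\mathbb C^\times$ are roots of unity. The determinant of $K_i^{-1}$ is a power of $q^{1/2}$. By the proof of Proposition \ref{prop_gen}, the matrices of $K_i,E_i,F_i$ therefore have the same property. So the defining relations of $\U$ specialize. The resulting module has the character of $V(\lambda)$, and hence is simple.
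\end{proof}

\end{document}
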